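\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Random regular graphs of degree at least $18$ are globally synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

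\begin{abstract}
We consider the Kuramoto model on a uniformly random $d$-regular graph. We prove that for every fixed $d\ge18$, with high probability, every second-order critical point of the Kuramoto energy is fully synchronized. The best previous result required $d\ge35$. This settles the degrees $18\le d\le34$ in the critical degree problem of Carvallo, Groisman, and Mitsche. The degrees $4\le d\le17$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators, from pendulum clocks to the generators of a power grid, tend to fall into step on their own. The standard description of this effect is due to Kuramoto \cite{kuramoto}. In the homogeneous form of his model, each vertex of a graph carries a phase, and each edge pulls the phases at its two ends together. One would like to know which graphs make synchronization unavoidable.

For a simple graph $G=(V,E)$ with $n$ vertices and a configuration $\theta\colon V\to\T:=\RR/2\pi\ZZ$, the Kuramoto energy is
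\begin{equation}\label{eq:energy}
    \mathcal E_G(\theta):=\sum_{uv\in E}\bigl(1-\cos(\theta_u-\theta_v)\bigr).
\end{equation}
Constant configurations have energy zero and are called \emph{fully synchronized}. The graph is \emph{globally synchronizing} when $\mathcal E_G$ has no other local minimum.\footnote{One may instead require that the gradient flow synchronize from almost every initial condition. \Cref{thm:main} gives this as well, because it shows that every other critical point is a strict saddle. See the discussion after \cite[Definition~1.1]{abkss}.}

Among graphs of bounded degree, the basic test case is the uniformly random simple $d$-regular graph $G_{n,d}$ on $n$ vertices. Throughout, $d$ is fixed, $dn$ is even, and an event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Set
\[
    d_*:=\min\bigl\{k:\text{for each } d\ge k,\ G_{n,d}\text{ is globally synchronizing with high probability}\bigr\}.
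\]

Abdalla, Bandeira, Kassabov, Souza, Strogatz, and Townsend \cite{abkss} showed that $d_*$ is finite, with $d_*\le600$, and McRae \cite{mcrae} lowered this bound to $35$. It was conjectured that degree three is already enough \cite[Conjecture~3]{randomstrasse}. Carvallo, Groisman, and Mitsche \cite{cgm} disproved this and asked for the critical degree, reporting that simulations and heuristics point to the value $4$. The known range was therefore
\[
    4\le d_*\le35.
\]

The number $35$ comes from a specific obstruction. Suppose that $V$ splits into four equal classes arranged in a cycle, and that every vertex has $d/3$ neighbors in its own class and $d/3$ in each adjacent class. Placing the classes at the four quarter turns gives an equilibrium with positive semidefinite Hessian. The nontrivial adjacency eigenvalues forced by this partition are $\pm d/3$. For $d\le34$ they lie in the interval $[-2\sqrt{d-1},2\sqrt{d-1}]$, so the spectral gap of $G_{n,d}$ does not forbid the partition. The same four-cluster configuration causes the barrier at $3/4$ in the minimum degree problem \cite{kst}, which Lepsveridze and Zhang \cite{lz} recently crossed. Our main result crosses the corresponding barrier for random regular graphs.

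\begin{theorem}\label{thm:main}
Fix $d\ge18$. With high probability, every critical point of $\mathcal E_{G_{n,d}}$ with positive semidefinite Hessian is fully synchronized. In particular, $d_*\le18$.
\end{theorem}

This decides $17$ of the $31$ degrees that were open. We do not determine $d_*$; see \cref{rem:final}. The proof involves one explicit numerical estimate, all of whose steps can be checked on a calculator.

\subsection{Proof Outline}

Our argument resembles that of \cite{lz} in outline. There, the inequality behind the old bound is not discarded when it stops giving a contradiction. It is used to confine a hypothetical spurious minimum. The confined configurations are then excluded by a finer test, in which a weighted sum of the equilibrium equations cancels a term that the Hessian inequality cannot control. Let $\theta$ be a nonsynchronized second-order critical point on $G_{n,d}$. Our two steps are as follows.

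\begin{enumerate}
    \item The spectral gap confines the order parameter: the mean of $e^{i\theta_v}$ has modulus less than $0.515$. This disposes of all nearly synchronized configurations, including those with only a few exceptional vertices, which a counting argument on the exponential scale cannot detect.

    \item We construct a function $\Psi$ of two phases by adding a multiple of the equilibrium equations to the Hessian test. After each phase is perturbed by independent noise, $\Psi$ has a large average over the edges. An entropy inequality, valid for all configurations at once, bounds this average in terms of the behavior of $\Psi$ on independent pairs of phases. In the range left by the first step, the two estimates are incompatible.
\end{enumerate}

To see why entropy should help, note that the expected number of four-class partitions as above is at most $\exp\bigl(n[\log4-\frac d2\log\frac43]+o(n)\bigr)$, which tends to zero for $d\ge10$. The difficulty is that at degree $18$ the spectral inequality has a lot of slack, so the phases need not form clusters and their distribution is unknown. The noise gives a continuous configuration a finite entropy cost, and $\Psi$ is chosen so that only a few Fourier coefficients of the unknown distribution matter.

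The first step is carried out in \cref{sec:order}, and the entropy inequality is proved in \cref{sec:entropy}. We evaluate $\Psi$ on edges in \cref{sec:edges} and on independent pairs in \cref{sec:pairs}. \Cref{sec:main} combines these estimates.

\subsection{Related Work}

Testing the Hessian against $e^{i\theta_v}$ goes back to Ling, Xu, and Bandeira \cite{lxb} and underlies the bound of Kassabov, Strogatz, and Townsend \cite{kst} for dense graphs. Rakoto Endor and Waldspurger \cite{rew} proved that a connected graph is globally synchronizing if the largest and smallest nonzero Laplacian eigenvalues have ratio less than $2$. McRae \cite{mcrae} extended this to normalized Laplacians and deduced the bound $d_*\le35$, which is the closest earlier result to ours. \Cref{prop:rho} below is a variant of their argument in which the ratio may exceed $2$. For the minimum degree problem, O'Keeffe \cite{okeeffe} has since improved the threshold of \cite{lz} to $0.717$.

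Erd\H{o}s--R\'enyi graphs are globally synchronizing above the connectivity threshold \cite{abkss}, and even at the hitting time for connectivity \cite{jms}. In the opposite direction, stable patterns on cubic graphs were observed numerically by DeVille and Ermentrout \cite{de}. The counterexample in \cite{cgm} is built around a short cycle, and its authors note that the construction fails for $d=4$. See also Colbrook and Stepaniants \cite{cs} for the cubic case.

The counting behind entropy inequalities for random regular graphs is due to Bollob\'as \cite{bollobas-ind}, and Backhausz and Szegedy \cite{bs-girth} developed it into a general method. The idea of adding independent noise to continuous labels, and crediting the entropy of the noise, is from their work on eigenvectors \cite[Theorem~4]{bs-eigen}. \Cref{prop:entropy} is an edge version of that inequality, and we claim no novelty for it. Our contribution is its application to the Kuramoto landscape through the test function of \cref{sec:edges}.

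\section{Order parameter estimates}\label{sec:order}

In this section $G$ is a deterministic $d$-regular graph, and the goal is \cref{prop:rho}. We let $(u,v)$ be a uniformly random oriented edge and write $\EE$ for expectation. Each of $u$ and $v$ is a uniformly random vertex, and $(v,u)$ has the same law as $(u,v)$.

A \emph{second-order critical point} is a configuration at which the gradient of \eqref{eq:energy} vanishes and the Hessian is positive semidefinite. Explicitly,
\begin{equation}\label{eq:first}
    \sum_{y\sim x}\sin(\theta_x-\theta_y)=0\qquad(x\in V),
\end{equation}
and, for every $F\colon V\to\CC$,
\begin{equation}\label{eq:second}
    \EE\bigl[\cos(\theta_u-\theta_v)\abs{F(u)-F(v)}^2\bigr]\ge0.
\end{equation}
Such a point is \emph{nontrivial} if it is not fully synchronized. Put
\[
    z_x:=e^{i\theta_x},\qquad \rho_k:=\frac1n\sum_{x\in V}z_x^k.
\]
We always rotate the phases so that $\rho_1=\rho$ is real and nonnegative. We will need just one consequence of each of the two conditions.

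\begin{lemma}\label{lem:conditions}
Every second-order critical point satisfies
\begin{equation}\label{eq:conditions}
    \EE\cos(\theta_u-\theta_v)-\frac12\,\EE\cos2(\theta_u-\theta_v)\ge\frac12,
    \qquad
    \EE\bigl[z_u^2\bar z_v\bigr]=\rho.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta=\theta_u-\theta_v$. With $F=z$, condition \eqref{eq:second} reads $\EE[\cos\Delta-\cos^2\Delta]\ge0$, which is the first claim. Multiplying \eqref{eq:first} by $z_x$ and summing over $x$ gives
\[
    0=2i\,\EE[z_u\sin\Delta]=\EE\bigl[z_u^2\bar z_v\bigr]-\EE[z_v],
\]
which is the second.
\end{proof}

\begin{proposition}\label{prop:rho}
Suppose that all adjacency eigenvalues of $G$, apart from one copy of $d$, have absolute value at most $11d/24$. Then every nontrivial second-order critical point has $\rho<0.515$.
\end{proposition}

\begin{proof}
For $f,g\colon V\to\CC$, let
\[
    \cQ(f,g):=\tfrac12\EE\bigl[(f_u-f_v)\overline{(g_u-g_v)}\bigr]=\EE[f_u\bar g_u]-\EE[f_u\bar g_v],
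\]
and write $\cQ(f):=\cQ(f,f)$ and $\Var f:=\EE\abs{f_u-\EE f_u}^2$. The hypothesis gives
\[
    \tfrac{13}{24}\Var f\le\cQ(f)\le\tfrac{35}{24}\Var f.
\]
In this notation, \eqref{eq:conditions} says that $\cQ(z^2)\ge2\cQ(z)$ and $\cQ(z^2,z)=0$. Take $f=3z+z^2$ and $g=3z^2-2z$. Then
\[
    \cQ(g)-2\cQ(f)=7\cQ(z^2)-14\cQ(z)\ge0,
\]
and therefore $26\Var f\le35\Var g$.

Put $a:=\Var z=1-\rho^2$, which is positive because $\theta$ is nontrivial, and $\delta:=1-\Re\rho_2$. The covariance of $z^2$ and $z$ has real part $\rho\delta$. Hence
\[
    \Var f=9a+6\rho\delta+\Var z^2,\qquad \Var g=4a-12\rho\delta+9\Var z^2.
\]
Since $\Var z^2=1-\abs{\rho_2}^2\le2\delta-\delta^2$, we obtain
\begin{equation}\label{eq:rho}
    94a\le2\delta(289-288\rho)-289\delta^2.
\end{equation}

We have $0\le\delta=2\EE(\Im z_u)^2\le2a$. If $\rho\ge0.95$, the right side of \eqref{eq:rho} is thus at most $61.6a$, which is impossible. For smaller $\rho$, maximizing over $\delta$ in \eqref{eq:rho} yields
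\[
    \frac{(289-288\rho)^2}{289}-94(1-\rho^2)\ge0.
\]
The left side is convex in $\rho$. It is less than $68.5-69$ at $\rho=0.515$ and less than $1-9$ at $\rho=0.95$, so it is negative on the interval between them.
\end{proof}

\section{Entropy of perturbed phases}\label{sec:entropy}

We now bring in the randomness of the graph. The result of this section, \cref{prop:entropy}, applies to all configurations, whether or not they are critical.

Logarithms are natural. We write $H$ for Shannon entropy, $I$ for mutual information, and $D(\nu)$ for the relative entropy of a probability measure $\nu$ on $\T$ with respect to the uniform measure. We will use the Gibbs variational inequality: for probability measures $\nu,\nu'$ and bounded $f$,
\begin{equation}\label{eq:gibbs}
    \int f\,d\nu\le D(\nu\,\|\,\nu')+\log\int e^f\,d\nu'.
\end{equation}

Let $\cA$ be a finite set. The \emph{profile} of a labeling $\ell\colon V\to\cA$ is the law $\pi_\ell$ of $(\ell(u),\ell(v))$. For a symmetric probability distribution $\pi$ on $\cA^2$ with marginal $p$, set
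\[
    I(\pi):=2H(p)-H(\pi),\qquad \Phi(\pi):=H(p)-\frac d2I(\pi).
\]

\begin{lemma}\label{lem:count}
Fix $d\ge3$ and $\cA$. With high probability, for every $\pi$, at most $\exp(n\Phi(\pi)+\sqrt n)$ labelings of $G_{n,d}$ have profile $\pi$.
\end{lemma}

\begin{proof}
Give each vertex $d$ half-edges and match all half-edges uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and conditionally on this event it is distributed as $G_{n,d}$ \cite{bollobas-conf}. So it suffices to work with the random matching.

Only $n^{O(1)}$ profiles can occur. Fix one of them, $\pi$, with marginal $p$. At most $e^{nH(p)}$ labelings have label frequencies $p$. Each of them has profile $\pi$ with probability
\[
    \frac{(dn)!!}{(dn)!}\cdot
    \frac{\prod_a(dnp_a)!}{\prod_{a<b}(dn\pi_{ab})!\,\prod_a(dn\pi_{aa})!!},
\]
where $\cA$ is ordered arbitrarily and $M!!=2^{M/2}(M/2)!$ for even $M$. By Stirling's formula, the logarithm of this probability is
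\[
    -dnH(p)+\frac{dn}2H(\pi)+O(\log n)=-\frac{dn}2I(\pi)+O(\log n),
\]
uniformly in $\pi$. Markov's inequality and a union bound over the profiles finish the proof.
\end{proof}

The next definition fixes the noise for the rest of the paper.

\begin{definition}\label{def:noise}
Let $s:=(5/6)^{1/3}=0.941036\ldots$, and let $\gamma$ be the law, modulo $2\pi$, of a centered Gaussian with variance $\log(1/s)$. Given a configuration $\theta$, let $(\xi_x)_{x\in V}$ be independent with law $\gamma$, and independent of $(u,v)$. The \emph{perturbed phases} are
\[
    X:=\theta_u+\xi_u,\qquad Y:=\theta_v+\xi_v.
\]
We write $\mu$ for their common law and $m_k:=\int e^{ikx}\,d\mu(x)$. From now on, $\EE$ also averages over the noise.
\end{definition}

Since $\EE e^{ik\xi_x}=s^{k^2/2}$, we have
\begin{equation}\label{eq:mk}
    m_k=s^{k^2/2}\rho_k.
\end{equation}
Given $u$, the law of $X$ is a rotation of $\gamma$. Hence
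\begin{equation}\label{eq:info}
    D(\gamma)-D(\mu)=I(X;u)\ge0.
\end{equation}
To bound $D(\gamma)$, let $\tilde\xi$ be the real Gaussian in \cref{def:noise} and $J$ the integer nearest to $\tilde\xi/2\pi$. Reduction modulo $2\pi$ lowers the differential entropy of $\tilde\xi$ by at most $H(J)$. For $j\ge1$, the probability that $\abs J\ge j$ is at most $2e^{-81(2j-1)^2}$, so $H(J)<10^{-6}$. Thus
\begin{equation}\label{eq:Dgamma}
    D(\gamma)\le\frac12\log\frac{2\pi}{e\log(1/s)}+10^{-6}<1.8193.
\end{equation}

\begin{proposition}\label{prop:entropy}
Fix $d\ge3$ and $L,\varepsilon>0$. With high probability, $G_{n,d}$ has the following property. For every configuration $\theta$ and every $\Psi\colon\T^2\to\RR$ that is $L$-Lipschitz in each variable,
\[
    \EE\Psi(X,Y)\le\log\iint e^{\Psi}\,d\mu\,d\mu+\frac2d\bigl(D(\gamma)-D(\mu)\bigr)+\varepsilon.
\]
\end{proposition}

\begin{proof}
Let $\cA$ be a partition of $\T$ into $N$ equal arcs, where $N$ is fixed with $4\pi L/N\le\varepsilon/3$. Write $[\,\cdot\,]\colon\T\to\cA$ for the map sending a point to its arc. Fix a graph satisfying the conclusion of \cref{lem:count}. All error terms below are uniform over such graphs and over $\theta$.

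Consider the random labeling $\ell(x):=[\theta_x+\xi_x]$. Its coordinates are independent, so its entropy is $nH([X]\mid u)$. We can describe $\ell$ by first giving its profile, which takes $n^{O(1)}$ values, and then choosing among the labelings with that profile. Therefore
\[
    nH([X]\mid u)\le O(\log n)+n\,\EE\Phi(\pi_\ell)+\sqrt n.
\]
The mean of $\pi_\ell$ is the law $\bar\pi$ of $([X],[Y])$. Each entry of $\pi_\ell$ has variance $O(1/n)$, because disjoint edges receive independent labels and each edge meets fewer than $2d$ others. As $\Phi$ is uniformly continuous, $\EE\Phi(\pi_\ell)=\Phi(\bar\pi)+o(1)$. Rearranging, and using data processing and \eqref{eq:info}, we get
\begin{equation}\label{eq:mutual}
    \frac d2I([X];[Y])\le I([X];u)+o(1)\le D(\gamma)-D(\mu)+o(1).
\end{equation}

Choose $\Psi'$ constant on each product of two arcs, with $\abs{\Psi-\Psi'}\le\varepsilon/3$. Applying \eqref{eq:gibbs} to $\bar\pi$ and the product of its marginals gives
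\[
    \EE\Psi'(X,Y)\le I([X];[Y])+\log\iint e^{\Psi'}\,d\mu\,d\mu.
\]
Replacing $\Psi'$ by $\Psi$ on both sides costs at most $2\varepsilon/3$. The claim now follows from \eqref{eq:mutual} for large $n$.
\end{proof}

The term $D(\mu)$ works in our favor, and the following lower bound for it will suffice.

\begin{lemma}\label{lem:Dmu}
Every probability measure $\mu$ on $\T$ satisfies
\[
    D(\mu)\ge\tfrac34\abs{m_1}^2+\abs{m_4}^2+\tfrac14\abs{m_5}^2.
\]
\end{lemma}

\begin{proof}
It is enough to show that $D(\mu)\ge\abs{m_j}^2+\abs{m_4}^2$ for odd $j$. For $\zeta=a+ib$,
\begin{equation}\label{eq:square}
    \frac14\sum_{r=0}^3e^{\Re(i^r\zeta)}=\cosh\frac{a+b}2\,\cosh\frac{a-b}2\le e^{\abs\zeta^2/4}.
\end{equation}
Let $f(x)=2\Re(\bar m_je^{ijx})+2\Re(\bar m_4e^{4ix})$. Shifts of $x$ by multiples of $\pi/2$ fix the second summand and multiply $e^{ijx}$ by the four powers of $i$. Averaging over these shifts and then over shifts by multiples of $\pi/8$, two applications of \eqref{eq:square} give
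\[
    \frac1{2\pi}\int_\T e^{f(x)}\,dx
    \le\frac{e^{\abs{m_j}^2}}{2\pi}\int_\T e^{2\Re(\bar m_4e^{4ix})}\,dx
    \le e^{\abs{m_j}^2+\abs{m_4}^2}.
\]
Since $\int f\,d\mu=2\abs{m_j}^2+2\abs{m_4}^2$, the claim follows from \eqref{eq:gibbs}.
\end{proof}

\section{Test function on the edges}\label{sec:edges}

We now choose the function to which \cref{prop:entropy} will be applied. For $t\in[0,1/2]$, define
\begin{equation}\label{eq:Psi}
    \Psi_t(x,y):=\psi(x-y)+t\,\phi(x,y),
\end{equation}
where
\[
    \psi(x):=\cos x-\tfrac35\cos2x,
    \qquad
    \phi(x,y):=\bigl(\cos(x-y)-\tfrac34\bigr)(\cos x+\cos y).
\]
The function $\psi$ is the Hessian test from \cref{lem:conditions}, adjusted so that the noise damps its two terms in the right proportion. By itself it loses strength as $\rho$ grows, since independent phases then already tend to agree. The function $\phi$ makes up for this loss, in the way that the summed equilibrium equations offset the linear term in \cite[Section~4]{lz}. Those equations force $\phi$ to have positive mean on the edges, whereas its leading contribution on independent pairs will be negative.

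\begin{lemma}\label{lem:edges}
Let $\theta$ be a second-order critical point with $\rho<0.515$, and set $t:=m_1$. Then $0\le t\le1/2$, the function $\Psi_t$ is $4$-Lipschitz in each variable, and
\[
    \EE\Psi_t(X,Y)\ge0.4705+0.3855\,t^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mk}, $0\le t=s^{1/2}\rho<0.9701\cdot0.515<1/2$. We can write
\begin{equation}\label{eq:phi}
    \phi(x,y)=\tfrac12\cos(2x-y)+\tfrac12\cos(2y-x)-\tfrac14(\cos x+\cos y),
\end{equation}
so each partial derivative of $\Psi_t$ is at most $1+\frac65+\frac78<4$ in absolute value.

Since $u\ne v$, the noises $\xi_u$ and $\xi_v$ are independent. Using $\frac35s^3=\frac12$ and the first part of \eqref{eq:conditions},
\[
    \EE\psi(X-Y)=s\,\EE\cos(\theta_u-\theta_v)-\tfrac35s^4\,\EE\cos2(\theta_u-\theta_v)\ge\frac s2>0.4705.
\]
The second part of \eqref{eq:conditions} gives $\EE\cos(2X-Y)=s^{5/2}\rho=s^2t$, and the same holds with $X$ and $Y$ exchanged. By \eqref{eq:phi}, $\EE\phi(X,Y)=(s^2-\frac12)t\ge0.3855\,t$.
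\end{proof}

\section{Test function on independent pairs}\label{sec:pairs}

It remains to bound the integral in \cref{prop:entropy}. No graph appears in this section. We assume only that $\mu$ is a probability measure on $\T$ whose Fourier coefficients satisfy
\begin{equation}\label{eq:admissible}
    m_1=t\in[0,1/2],\qquad \abs{m_k}\le s^{k^2/2}\quad(k\ge1),
\end{equation}
and we put
\[
    Z:=\iint e^{\Psi_t}\,d\mu\,d\mu.
\]
We first replace $e^{\Psi_t}$ by a trigonometric polynomial, so that $Z$ is bounded by an expression in finitely many $m_k$. We then eliminate these variables by completing squares, which leads to \cref{prop:pairs}.

The Fourier coefficients we need are collected in \cref{tab:coefficients}. They belong to even functions, so we list only $k\ge0$. The column $b_k$ gives the coefficients of $e^\psi$. The column $w_k$ defines the trigonometric polynomial
\[
    W(x):=w_0+2\sum_{k=1}^5w_k\cos kx.
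\]
The columns $r_k$ and $q_k$ give the coefficients of
\[
    W(x)\bigl(\cos x-\tfrac34\bigr)
    \qquad\text{and}\qquad
    \tfrac54W(x)\bigl(\cos x-\tfrac34\bigr)^2(1+\cos x),
\]
respectively. They are obtained from $w_k$ by the rule that multiplication by $\cos x$ replaces each coefficient by the average of its two neighbors. Finally, $p_k:=2(r_k+r_{k+1})$.

\begin{table}[ht]
\[
\begin{array}{c|rrrrr}
k& b_k& w_k& r_k& p_k& q_k\\ \hline
0& 1.29769& 1.3030& -0.543250& -0.67800& 0.44367\\
1& 0.43397& 0.4340& 0.204250& 1.08075& -0.03775\\
2& -0.24350& -0.2435& 0.336125& 0.63775& -0.26711\\
3& -0.12707& -0.1270& -0.017250& -0.17225& 0.10988\\
4& 0.01848& 0.0185& -0.068875& -0.14475& 0.12598\\
5& 0.01695& 0.0170& -0.003500& 0.01000& -0.01373\\
6& -0.00032& 0& 0.008500& 0.01700& -0.02473\\
7& -0.00146& 0& 0& 0& 0.00023\\
8& -0.00007& 0& 0& 0& 0.00266
\end{array}
\]
\caption{The columns $b_k$ and $q_k$ are rounded to five decimals, and the others are exact. All columns except $b_k$ vanish for $k\ge9$.}
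\label{tab:coefficients}
\end{table}

\begin{lemma}\label{lem:majorant}
For all $x,y\in\T$ and $t\in[0,1/2]$,
\[
    e^{\Psi_t(x,y)}\le W(x-y)\Bigl(1+t\phi(x,y)+\tfrac58t^2\phi(x,y)^2\Bigr).
\]
\end{lemma}

\begin{proof}
We have $e^{a\cos x}=\sum_{k\in\ZZ}\beta_k(a)e^{ikx}$, where
\[
    \beta_k(a):=\sum_{j\ge0}\frac{(a/2)^{2j+\abs k}}{j!\,(j+\abs k)!}
\]
is the modified Bessel function. Hence
\begin{equation}\label{eq:bk}
    b_k=\sum_{j\in\ZZ}(-1)^j\beta_j(3/5)\,\beta_{k-2j}(1),
\end{equation}
and summing these series gives the values in \cref{tab:coefficients}. Let $b_k^+$ be the sum in \eqref{eq:bk} without the signs. Then $\abs{b_k}\le b_k^+$, while
\[
    \sum_{k\in\ZZ}b_k^+=e^{8/5}=4.95303\ldots,
    \qquad
    \sum_{\abs k\le8}b_k^+=4.95216\ldots.
\]
It follows that $\sum_{k\ge9}\abs{b_k}<0.00045$. The table gives $\sum_{k=1}^8\abs{b_k-w_k}<0.0021$, and so
\[
    W-e^{\psi}\ge w_0-b_0-2\sum_{k\ge1}\abs{b_k-w_k}>0.0053-0.0051>0.
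\]

Next, writing $c=\cos(x-y)$, we have
\begin{equation}\label{eq:phi2}
    \phi(x,y)^2=\bigl(c-\tfrac34\bigr)^2(1+c)\bigl(1+\cos(x+y)\bigr).
\end{equation}
On $[-1,1]$, the function $2(c-\frac34)^2(1+c)$ has maximum $(7/6)^3$, attained at $c=-5/12$. Thus $\abs{t\phi}<0.631$. The function $a\mapsto(e^a-1-a)/a^2$ is increasing on $\RR$ and is less than $5/8$ at $a=0.631$. Hence $e^{t\phi}\le1+t\phi+\frac58t^2\phi^2$. Multiplying the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:expansion}
Under \eqref{eq:admissible}, we have
\[
    Z\le1.307+0.412t^2+0.185t^4+R_1+R_2,
\]
where
\begin{align*}
    R_1:={}&1.043t^2\Re m_2-(0.487+0.267t^2)\abs{m_2}^2
        +t\,\Re\bigl[\bar m_3(0.638m_2-0.267t^2)\bigr]-0.226\abs{m_3}^2,\\
    R_2:={}&(0.037+0.126t^2)\abs{m_4}^2+0.034\abs{m_5}^2\\
        &+0.173t\abs{m_3m_4}+0.145t\abs{m_4m_5}+0.11t^2\abs{m_2m_4}+0.126t^2\abs{m_3m_5}.
\end{align*}
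\end{lemma}

\begin{proof}
Integrate \cref{lem:majorant}, using \eqref{eq:phi2} and the identity $\iint e^{ijx-iky}\,d\mu\,d\mu=m_j\bar m_k$. This gives
\begin{align}
    Z\le{}&w_0+2\sum_{k\ge1}w_k\abs{m_k}^2+t\sum_{k\ge0}p_k\Re(m_{k+1}\bar m_k)\notag\\
    &+\frac{q_0}2t^2(1+t^2)+t^2\sum_{k\ge1}q_k\Bigl(\abs{m_k}^2+\Re(m_{k+1}\bar m_{k-1})\Bigr),\label{eq:expansion}
\end{align}
with $m_0=1$ and $m_1=t$. We sort the terms into four groups.

The terms involving only $t$ are
\[
    w_0+\bigl(2w_1+p_0+\tfrac12q_0\bigr)t^2+\bigl(\tfrac12q_0+q_1\bigr)t^4\le1.303+0.412t^2+0.185t^4.
\]

The terms whose largest index is $2$ or $3$ are
\[
    (p_1+q_1)t^2\Re m_2+(2w_2+q_2t^2)\abs{m_2}^2+p_2t\,\Re(m_3\bar m_2)+q_2t^3\Re m_3+(2w_3+q_3t^2)\abs{m_3}^2.
\]
Their sum is at most $R_1+0.0002$. Here we use $2w_3+q_3/4<-0.226$, and the additive constant covers the rounding of the three terms of indefinite sign.

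The terms whose largest index is $4$ or $5$ sum to at most $R_2$. To see this, take absolute values of the cross terms and discard the nonpositive term $q_5t^2\abs{m_5}^2$.

For the remaining terms, \eqref{eq:admissible} gives
\[
    \abs{m_4}\le0.62,\quad\abs{m_5}\le0.47,\quad\abs{m_6}\le0.34,\quad\abs{m_7}\le0.23,\quad\abs{m_8},\abs{m_9}\le0.15.
\]
After discarding $q_6t^2\abs{m_6}^2\le0$, they contribute at most
\begin{align*}
    &\tfrac12(0.01\cdot0.47\cdot0.34+0.017\cdot0.34\cdot0.23)\\
    &\qquad+\tfrac14(0.014\cdot0.62\cdot0.34+0.025\cdot0.47\cdot0.23+0.003\cdot0.2)<0.0031,
\end{align*}
where the last product accounts for $k=7,8$ in the final sum of \eqref{eq:expansion}. The constants add up to less than $1.307$.
\end{proof}

\begin{proposition}\label{prop:pairs}
Under \eqref{eq:admissible}, we have
\[
    \log Z<0.2683+0.3855\,t^2+\tfrac19D(\mu).
\]
\end{proposition}

\begin{proof}
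We first separate the cross terms of $R_2$. Using $ab\le\lambda a^2+b^2/(4\lambda)$ for $\lambda>0$, together with $t^2\le1/4$ and $\abs{m_5}\le0.47$, we get
\begin{align*}
    0.173t\abs{m_3m_4}&\le0.04\abs{m_4}^2+0.047\abs{m_3}^2,\\
    0.145t\abs{m_4m_5}&\le0.046\abs{m_4}^2+0.026t^2,\\
    0.11t^2\abs{m_2m_4}&\le0.0075\abs{m_4}^2+0.101t^2\abs{m_2}^2,\\
    0.126t^2\abs{m_3m_5}&\le0.029\abs{m_3}^2+0.031t^4.
\end{align*}
Let $R_1':=R_1+0.101t^2\abs{m_2}^2+0.076\abs{m_3}^2$. The coefficient of $\abs{m_3}^2$ in $R_1'$ is $-0.15$. Maximizing first over $m_3$ and then over $\abs{m_2}$ gives
\begin{align*}
    R_1'&\le1.043t^2\Re m_2-(0.487+0.166t^2)\abs{m_2}^2+\tfrac53t^2\abs{0.638m_2-0.267t^2}^2\\
    &\le(1.043-0.567t^2)t^2\abs{m_2}-(0.487-0.513t^2)\abs{m_2}^2+0.119t^6\\
    &\le\frac{(1.043-0.567t^2)^2}{4(0.487-0.513t^2)}\,t^4+0.03t^4.
\end{align*}
The fraction is the square of an affine function of $t^2$ divided by a positive affine function of $t^2$, so it is convex in $t^2\in[0,1/4]$. It is less than $0.567$ at both endpoints. Hence $R_1'\le0.597t^4$, and \cref{lem:expansion} yields
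\begin{equation}\label{eq:Zupper}
    Z\le1.307+0.438t^2+0.813t^4+(0.1305+0.126t^2)\abs{m_4}^2+0.034\abs{m_5}^2.
\end{equation}

Now let $\Lambda:=0.2683+0.3855t^2+D(\mu)/9$. By \cref{lem:Dmu}, we have $\Lambda\ge0.2683+a+b$ with
\[
    a:=0.4688t^2,\qquad b:=\tfrac19\abs{m_4}^2+\tfrac1{36}\abs{m_5}^2.
\]
Since $e^{0.2683}>1.3077$ and $e^{a+b}\ge1+a+a^2/2+(1+a)b$, it follows that
\begin{equation}\label{eq:Lambda}
    e^\Lambda\ge1.3077+0.613t^2+0.143t^4+(0.1453+0.068t^2)\abs{m_4}^2+0.036\abs{m_5}^2.
\end{equation}
Subtracting \eqref{eq:Zupper} from \eqref{eq:Lambda}, we find
\[
    e^\Lambda-Z\ge0.0007+(0.175-0.67t^2)t^2+(0.0148-0.058t^2)\abs{m_4}^2.
\]
Both expressions in parentheses are positive for $t^2\le1/4$, so $Z<e^\Lambda$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The last ingredient is Friedman's theorem \cite{friedman}. It states that for fixed $d\ge3$ and $\varepsilon>0$, with high probability, all adjacency eigenvalues of $G_{n,d}$ apart from one copy of $d$ have absolute value at most $2\sqrt{d-1}+\varepsilon$.

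\begin{proof}[Proof of \cref{thm:main}]
For $d\ge18$ we have
\[
    \frac{2\sqrt{d-1}}d\le\frac{\sqrt{17}}9<\frac{11}{24}.
\]
With high probability, then, $G_{n,d}$ satisfies both the hypothesis of \cref{prop:rho} and the conclusion of \cref{prop:entropy} with $L=4$ and $\varepsilon=10^{-5}$. Fix such a graph, and suppose that it has a nontrivial second-order critical point $\theta$.

By \cref{prop:rho}, $\rho<0.515$. By \cref{lem:edges} and \eqref{eq:mk}, the law $\mu$ of the perturbed phases satisfies \eqref{eq:admissible} with $t=m_1$. Apply \cref{prop:entropy} to $\Psi_t$. By \eqref{eq:info}, the factor $2/d$ may be increased to $1/9$. Together with \cref{lem:edges} and \eqref{eq:Dgamma}, this gives
\begin{align*}
    \log Z&\ge0.4705+0.3855t^2-\tfrac19\bigl(1.8193-D(\mu)\bigr)-10^{-5}\\
    &>0.2683+0.3855t^2+\tfrac19D(\mu),
\end{align*}
contrary to \cref{prop:pairs}. So every second-order critical point is fully synchronized. Every local minimum is such a point, and therefore the graph is globally synchronizing.
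\end{proof}

\begin{remark}[Smaller degrees]\label{rem:final}
Our argument does not decide any of the degrees $4\le d\le17$. When $\mu$ is uniform, the comparison above requires $2D(\gamma)/d<s/2-\log b_0=0.2099\ldots$, which fails for $d=17$. Sharper estimates in \cref{sec:pairs} therefore cannot lower the degree for this choice of noise and test function.

The proof looks only at one edge at a time, and it keeps just one weighted sum of the $n$ equations \eqref{eq:first}. Each of those equations ties together all the neighbors of a vertex. A natural next step is to exploit this dependence through the entropy inequality for stars in \cite{bs-eigen}.
\end{remark}

\end{document}
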